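\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

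\begin{document}
\title{On representations detecting bounded degree of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum graph has bounded degree if and only if its operator bimodule is a self-dual Hilbert module in every representation of the underlying von Neumann algebra. The standard representation alone suffices for this test, while some small representations do not. We determine exactly which representations suffice, for every von Neumann algebra and every normal faithful semifinite weight. For undirected graphs the answer is different. We find it for all factors, and for all algebras whose weight has the usual normalisation on the atomic part.
\end{abstract}
\maketitle

\section{Introduction}
Quantum graphs can be described by operator bimodules \cite{DSW,Wea} or by quantum adjacency matrices \cite{MRV}. Wasilewski \cite{Was} extended the dictionary between the two descriptions to infinite direct sums of matrix algebras, equipped with a weight satisfying $mm^{\ast}=\Id$. His main theorem on infinite graphs says that a quantum graph has bounded degree if and only if its bimodule is a self-dual Hilbert module in \emph{every} faithful representation \cite[Subsection 3.3]{Was}. He asked whether any single representation would do, as the theorem of Frank and Kirchberg on conditional expectations of finite index \cite{FrK} might suggest.

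Daws \cite{Daw} extended the theory to an arbitrary von Neumann algebra $\M$ with a normal faithful semifinite (nfs) weight $\psi$. He proved that self-duality on $L^2(\M)$ is equivalent to bounded degree, and he answered Wasilewski's question by exhibiting a small representation for which this fails.

Let us say that a representation $\M\subset\B(\HH)$ \emph{detects bounded degree} if every quantum graph that is self-dual on $\HH$ has bounded degree. In this paper we find all such representations. The first step is to compute what self-duality on a given space measures. Here a quantum graph is a projection $P\in\M\overline{\otimes}\M^{\op}$, and $A$ is its adjacency operator. The degree $\deg P$ is the supremum of $\|A(x)\|$ over positive contractions $x$ of finite weight. Let $\deg_{\HH}P$ be the same supremum, taken only over those $x$ whose support is a cyclic projection on $\HH$.

\begin{introtheorem}\label{A}
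A quantum graph $P$ is self-dual on $\HH$ if and only if $\deg_{\HH}P<\infty$. In that case $\deg_{\HH}P$ is the least $K$ such that $\|T\|^2\leqslant K\|\psi^{-1}(T^{\ast}T)\|$ for all $T$ in the bimodule of $P$.
\end{introtheorem}

On $L^2(\M)$ we have $\deg_{\HH}=\deg$, which recovers the theorem of Daws. To state the classification, write the atomic part of $\M$ as $\bigoplus_\alpha\B(\K_\alpha)$. Let $\rho_\alpha$ be the density of $\psi$ on $\B(\K_\alpha)$, and let $m_\alpha$ be the multiplicity of this summand in $\HH$. Denote by $z_\varepsilon$ the central projection obtained by removing from $\M$ the summands with $\Tr(\rho_\alpha^{-1})<\varepsilon$. A $\sigma$-finite projection $p\in\M$ is \emph{finitely generated} if finitely many vectors generate $p\HH$ as a closed $\M'$-module; see Subsection \ref{Sub:cyclic} for the general case.

\begin{introtheorem}\label{B}
Let $\M\subset\B(\HH)$ be any von Neumann algebra with any nfs weight $\psi$. Then $\HH$ detects bounded degree if and only if for every $\varepsilon>0$ there is a finitely generated projection $p\leqslant z_\varepsilon$ such that $\psi(z_\varepsilon-p)<\infty$.
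\end{introtheorem}

If $\M$ is diffuse, or a factor, or if $mm^{\ast}=\Id$, the condition simply says that $\psi(1-p)<\infty$ for some finitely generated $p$.

Most quantum graphs of interest are undirected, and for them much smaller representations can suffice. Call a family of density matrices \emph{tight} if the sum of all but the $r$ largest eigenvalues tends to $0$ as $r\to\infty$, uniformly over the family.

\begin{introtheorem}\label{C}
Assume that $\Tr(\rho_\alpha^{-1})=1$ for all $\alpha$, that is, $mm^{\ast}=\Id$ on the atomic part of $\M$. No assumption is made on the diffuse part of $\psi$.
\begin{enumerate}[{\normalfont(i)}]
\item If the diffuse part of $\M$ is subhomogeneous (for instance zero), then $\HH$ detects bounded degree of undirected graphs if and only if the family $\{\rho_\alpha^{-1}:m_\alpha\leqslant m\}$ is tight for every $m\in\mathbb N$.
\item Otherwise $\HH$ detects bounded degree of undirected graphs if and only if it does so for all graphs.
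\end{enumerate}
\end{introtheorem}

In the setting of \cite{Was} we also obtain quantitative statements.

\begin{introtheorem}\label{D}
Let $\M=\ell^\infty\text{-}\bigoplus_{\alpha=1}^{\infty} M_{n_\alpha}$ carry a weight with $mm^{\ast}=\Id$, and put $\kappa:=\sup_\alpha\max(1,n_\alpha/m_\alpha)$.
\begin{enumerate}[{\normalfont(i)}]
\item $\HH$ detects bounded degree if and only if $\kappa<\infty$. In that case $\deg P\leqslant\kappa\deg_{\HH}P$, and the constant is optimal when $\psi$ is tracial.
\item If $P$ is undirected and $\deg_{\HH}P<\inf_\alpha m_\alpha$, then $\deg P=\deg_{\HH}P$.
\end{enumerate}
\end{introtheorem}

For example, on $\bigoplus_n M_n$ with the tracial weight, directed graphs require multiplicities growing at least linearly. For undirected graphs it is necessary and sufficient that $m_n\to\infty$, however slowly. On the dual of $SU_q(2)$ with $0<q<1$, multiplicity one is enough for undirected graphs.

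Several of our tools have classical sources. The role of cyclic vectors goes back to Smith \cite[Theorem 2.1]{Smi}, whose argument Daws adapted to the standard representation. Lemma \ref{Lem:trunc} is a centre-valued form of the truncation used for $L^1+L^\infty$, see \cite{FaK}. Lemmas \ref{Lem:dilation} and \ref{Lem:clifford} are modelled on two standard operator spaces, namely $R\cap C$ and the span of anticommuting unitaries \cite{Pis}.

Section \ref{Sec:prelim} collects facts about weights, cyclic projections and the modules of quantum graphs. Theorem \ref{A} is proved in Section \ref{Sec:fixed}, and Theorems \ref{B} and \ref{D}(i) in Section \ref{Sec:detect}. Section \ref{Sec:undirected} deals with undirected graphs. It ends with examples, which include all factors with arbitrary weights, and with a description of the case that we leave open.

\section{Preliminaries}\label{Sec:prelim}
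Throughout, $\M\subset\B(\HH)$ is a von Neumann algebra with an nfs weight $\psi$. We make no separability assumptions. Inner products are linear in the second variable.

\subsection{Weights}
Put $\fn:=\{a\in\M:\psi(a^{\ast}a)<\infty\}$, $\fm_+:=\{x\in\M_+:\psi(x)<\infty\}$ and $\fm_1:=\{x\in\fm_+:x\leqslant1\}$. Let $\Lambda:\fn\to L^2(\M)$ be the GNS map, and let $y^{\op}\in\M^{\op}$ act on $L^2(\M)$ as $Jy^{\ast}J$. For $a\in\fn$ define
\[
\psi_{a^{\ast}a}(y):=\langle\Lambda(a),y^{\op}\Lambda(a)\rangle,\qquad y\in\M.
\]
If $\psi=\Tr(\rho\,\cdot)$, then $\psi_x$ has density $\rho^{1/2}x\rho^{1/2}$. We use the following standard facts, see \cite{Haa} and \cite[Chapter VII]{Tak2}.
\begin{enumerate}[(W1)]
\item The map $x\mapsto\psi_x$ is well defined, additive and positively homogeneous on $\fm_+$, and $\psi_x(1)=\psi(x)$.
\item $\psi_x(y)=\psi_y(x)$ for $x,y\in\fm_+$.
\item The $\psi_x$ with $x\in\fm_1$ are exactly the normal positive functionals dominated by $\psi$. Every normal weight is the supremum of the normal positive functionals that it dominates.
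\end{enumerate}
Elements of $\fm_+$ have $\sigma$-finite support, and $1$ is a strong limit of projections of finite weight. If $f$ is a projection of finite weight, then $\fn(1-f)\subset\fn$, so $\psi$ is semifinite on $(1-f)\M(1-f)$. For $x\geqslant0$ and a projection $p$ we have
\begin{equation}\label{Eq:pinch}
x\leqslant2pxp+2p^{\perp}xp^{\perp},\qquad pxp\leqslant2x+2p^{\perp}xp^{\perp}.
\end{equation}

For a finite dimensional subspace $F\subset\fn$ put $s_F:=\sum_jb_jb_j^{\ast}$, where $b_j\in F$ and $(\Lambda(b_j))_j$ is an orthonormal basis of $\Lambda(F)$. The net $(s_F)$ is increasing, and $us_Fu^{\ast}=s_{uF}$ for unitaries $u\in\M$. Hence $I:=\sup_Fs_F$ lies in the extended positive part of the centre. We call it the \emph{index} of $\psi$. On a summand $\B(\K_\alpha)$ it equals $\Tr(\rho_\alpha^{-1})$. On the diffuse part it is infinite, because $I\geqslant p/\psi(p)$ for every non-zero projection $p$ of finite weight, and there every non-zero central projection dominates such $p$ of arbitrarily small weight. Thus $z_\varepsilon$ is the spectral projection of $I$ for $[\varepsilon,\infty]$.

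\subsection{Cyclic projections}\label{Sub:cyclic}
A projection $q\in\M$ is \emph{cyclic} if it is the projection $[\M'\xi]$ onto the closure of $\M'\xi$ for some $\xi\in\HH$. A projection is \emph{$N$-generated} if each of its $\sigma$-finite subprojections is a sum of $N$ orthogonal cyclic projections. It is \emph{finitely generated} if this holds for some $N\in\mathbb N$. The following facts can be found in \cite[Section 7.2]{KR} and \cite[Section V.3]{Tak1}.
\begin{enumerate}[(G1)]
\item A projection subequivalent to a cyclic one is cyclic. A normal positive functional with cyclic support is a vector functional.
\item All $\sigma$-finite abelian projections are cyclic. If $\M'$ is properly infinite, or if $\HH=L^2(\M)$, then all $\sigma$-finite projections are cyclic.
\item If $\M'$ is finite, there is an nfs extended centre-valued trace $d$ on $\M$ such that $d([\M'\xi])$ is the centre-valued trace of $[\M\xi]$ in $\M'$, for all $\xi$. By comparison of projections in $M_N(\M')$, a projection $p$ is $N$-generated if and only if $d(p)\leqslant N$.
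\end{enumerate}
In the situation of (G3) we identify the centre with $L^\infty(X,\mu)$ and write $\tau:=\int d(\cdot)\,\mathrm d\mu$, which is an nfs trace on $\M$. In the atomic part, a $\sigma$-finite projection $q$ is cyclic if and only if $\Tr(q_\alpha)\leqslant m_\alpha$ for all $\alpha$.

We write $\cC$ for the set of $x\in\fm_1$ with cyclic support. If $a\in\fn$ is a contraction and $q$ is cyclic, then $a^{\ast}qa\in\cC$ by (G1). In particular, an element $x\in\fm_1$ with $N$-generated support is a sum of $N$ elements $x^{1/2}q_ix^{1/2}$ of $\cC$.

An algebra is \emph{subhomogeneous of degree at most $N$} if it is a direct sum of algebras of type $\mathrm I_j$ with $j\leqslant N$. Its unit is then $N$-generated, by (G2). An algebra that is not subhomogeneous of any degree contains mutually orthogonal (non-unital) copies of any given sequence of matrix algebras.

\subsection{Quantum graphs and their modules}
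A \emph{quantum graph} is a projection $P\in\M\overline{\otimes}\M^{\op}$. It is \emph{undirected} if it is fixed by the flip $\Sigma(a\otimes b^{\op})=b\otimes a^{\op}$. Its adjacency operator is $A(x):=(\Id\otimes\psi_x^{\op})(P)$, for $x\in\fm_+$. Letting $P$ act on $\HH\otimes L^2(\M)$, we have
\begin{equation}\label{Eq:A}
\langle\zeta,A(a^{\ast}a)\zeta\rangle=\|P(\zeta\otimes\Lambda(a))\|^2,\qquad \zeta\in\HH,\ a\in\fn.
\end{equation}
Set
\[
\deg P:=\sup_{x\in\fm_1}\|A(x)\|,\qquad\deg_{\HH}P:=\sup_{x\in\cC}\|A(x)\|.
\]
By (W3), $\deg P=\|(\Id\otimes\psi^{\op})(P)\|$. So $\deg P<\infty$ is the bounded degree condition of \cite{Was}, which is called integrability in \cite{Daw}.

Let $E$ be the space of bounded operators $t:\HH\to\HH\otimes L^2(\M)$ such that $tb=(1\otimes b)t$ for all $b\in\M$. It is a self-dual Hilbert $\M'$-module with inner product $s^{\ast}t$ \cite{Rie}, and so is $PE$. Since $\M$ acts faithfully on $\HH$, the ranges of the elements of $E$ span a dense subspace. We say that $T\in\B(\HH)$ \emph{represents} $t\in E$ if
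\begin{equation}\label{Eq:hat}
t^{\ast}(\zeta\otimes\Lambda(a))=aT^{\ast}\zeta,\qquad\zeta\in\HH,\ a\in\fn.
\end{equation}
The operators $T$ and $t$ determine each other, and we write $t=\widehat T$. By Connes' formula \cite{Con} for the operator valued weight $\psi^{-1}$ from $\B(\HH)$ to $\M'$, we have $\widehat T^{\ast}\widehat T=\psi^{-1}(T^{\ast}T)$. Our proofs use only \eqref{Eq:hat}. Expanding $\widehat T\eta$ along orthonormal vectors $\Lambda(b_j)$ gives the coefficients $Tb_j^{\ast}\eta$, so
\begin{equation}\label{Eq:index}
\|\widehat T\eta\|^2\leqslant\|T\|^2\sup_F\langle\eta,s_F\eta\rangle.
\end{equation}

\begin{defn}
The \emph{bimodule} of $P$ is the set $V_P$ of operators that represent elements of $PE$. Following \cite{Daw}, we say that $P$ is \emph{self-dual on $\HH$} if every element of $PE$ is represented by an operator.
\end{defn}

Suppose that $\M=\bigoplus_\alpha\B(\K_\alpha)$. Then a quantum graph is a family of closed subspaces $W_{\beta\alpha}\subset\HS(\K_\alpha,\K_\beta)$, and it is undirected if and only if $W_{\alpha\beta}=W_{\beta\alpha}^{\ast}$ for all $\alpha,\beta$. With $w$ running through orthonormal bases of the spaces $W_{\beta\alpha}$, we have
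\begin{equation}\label{Eq:kraus}
A(x)_\beta=\sum_\alpha\sum_w w\rho_\alpha^{1/2}x_\alpha\rho_\alpha^{1/2}w^{\ast}.
\end{equation}

\begin{rem}
Let the $\K_\alpha$ be finite dimensional with $\Tr(\rho_\alpha^{-1})=1$. Then $V_P$ is the weak$^{\ast}$ closed bimodule whose blocks are spanned by the operators $w\rho_\alpha^{1/2}\otimes u$, where $w\in W_{\beta\alpha}$ and $u$ acts between the multiplicity spaces. This is the bimodule used in \cite[Subsection 3.3]{Was}, and the two notions of self-duality agree. Indeed, if $V_P$ is complete in the module norm, then $\|T\|\leqslant C\|\widehat T\|$ on $V_P$, by \eqref{Eq:index} and the open mapping theorem. For $t\in PE$ and a central projection $z\in\fn$, the element $tz$ is represented by the adjoint of $\zeta\mapsto t^{\ast}(\zeta\otimes\Lambda(z))$. These operators have norm at most $C\|t\|$, and any weak$^{\ast}$ cluster point as $z\uparrow1$ represents $t$. The converse holds because $PE$ is self-dual.
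\end{rem}

\section{Self-duality in a fixed representation}\label{Sec:fixed}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $K:=\deg_{\HH}P<\infty$, and let $t\in PE$. For a contraction $a\in\fn$ and a unit vector $\zeta$, put $\eta:=t^{\ast}(\zeta\otimes\Lambda(a))$ and $q:=[\M'\eta]$. Then
\[
\eta=q\eta=t^{\ast}P(\zeta\otimes\Lambda(qa)).
\]
As $a^{\ast}qa\in\cC$, formula \eqref{Eq:A} gives $\|\eta\|^2\leqslant K\|t\|^2$. Thus the operators $\Phi(a):\zeta\mapsto t^{\ast}(\zeta\otimes\Lambda(a))$ satisfy
\[
\|\Phi(a)\|\leqslant K^{1/2}\|t\|\|a\|,\qquad\Phi(ba)=b\Phi(a)\qquad(a\in\fn,\ b\in\M).
\]
The left ideal $\fn$ contains a net of contractions $(u_i)$ with $\|au_i-a\|\to0$ for all $a\in\fn$. Let $T^{\ast}$ be a weak$^{\ast}$ cluster point of $(\Phi(u_i))$. Then $\Phi(a)=\lim_ia\Phi(u_i)=aT^{\ast}$. So $T$ represents $t$, and $\|T\|^2\leqslant K\|t\|^2$.

Conversely, suppose that $P$ is self-dual on $\HH$. By \eqref{Eq:hat} the map $\widehat T\mapsto T$ on $PE$ has closed graph, so $\|T\|^2\leqslant K\|\widehat T\|^2$ for some $K$. We show that $\deg_{\HH}P\leqslant K$ for any such $K$.

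Let $x\in\cC$, let $\zeta$ be a unit vector, and put $\theta:=P(\zeta\otimes\Lambda(x^{1/2}))$. The functional $b\mapsto\langle\theta,(1\otimes b)\theta\rangle$ is supported under the support of $x$. By (G1) it is the vector functional of some $\eta\in\HH$. The map $b\eta\mapsto(1\otimes b)\theta$, extended by zero on $(\M\eta)^{\perp}$, is a partial isometry $t\in PE$ with $t^{\ast}\theta=\eta$. If $T$ represents $t$, then $x^{1/2}T^{\ast}\zeta=t^{\ast}\theta=\eta$. Therefore
\[
\langle\zeta,A(x)\zeta\rangle=\|\theta\|^2=\|\eta\|^2\leqslant\|T\|^2\leqslant K.\qedhere
\]
\end{proof}

In particular, graphs of bounded degree are self-dual on every $\HH$. Moreover, $\HH$ detects bounded degree if and only if $\deg_{\HH}P<\infty$ implies $\deg P<\infty$.

\section{Representations detecting bounded degree}\label{Sec:detect}
When the condition of Theorem \ref{B} fails, we first find large elements of $\fm_1$ that look small when tested against $\cC$. We then realise them as slices of a projection whose other slices are under control.

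\subsection{Flat sequences}
\begin{defn}
A sequence $(y_n)\subset\fm_1$ is \emph{flat} if $\psi(y_n)\to\infty$ and
\[
\sup_n\sup_{x\in\cC}\psi_x(y_n)<\infty.
\]
\end{defn}

\begin{lem}\label{Lem:trunc}
If $\psi(1-p)=\infty$ for every finitely generated projection $p$, then there is a flat sequence.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of normal positive functionals $\omega\leqslant\psi$ such that $\omega(q)\leqslant1$ for all cyclic $q$. By (W3), each $\omega\in\Omega$ equals $\psi_y$ for some $y\in\fm_1$. Then $\psi(y)=\omega(1)$, and $\psi_x(y)=\omega(x)\leqslant1$ for $x\in\cC$ by (W2). So it suffices to show that $C:=\sup_{\omega\in\Omega}\omega(1)$ is infinite. We suppose that $C<\infty$ and construct a finitely generated $p$ with $\psi(1-p)\leqslant C$.

By (G2), we can include in $p$ the unit of the summand on which $\M'$ is properly infinite. We may therefore assume that $\M'$ is finite and use (G3). Write $\psi=\tau(h\,\cdot)$, where $h$ is a non-singular positive self-adjoint operator affiliated with $\M$.

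Let $\lambda:X\to[0,\infty)$ be measurable with $\int\lambda\,\mathrm d\mu\leqslant1$. The normal weight $\tau(\min(h,\lambda)\,\cdot)$ is dominated by $\psi$. Its value on a cyclic projection $q$ is at most $\int\lambda\,d(q)\,\mathrm d\mu\leqslant1$. By (W3),
\begin{equation}\label{Eq:min}
\tau(\min(h,\lambda))\leqslant C.
\end{equation}

Fix an integer $N>2C$. For $k\in\mathbb Z$ let $p_k$ be the spectral projection of $h$ for $(2^k,\infty)$. Define $\lambda_0:X\to[0,\infty]$ pointwise by
\[
\lambda_0:=\inf\{2^k:k\in\mathbb Z,\ d(p_k)\leqslant N\}.
\]
We claim that $\int\lambda_0\,\mathrm d\mu\leqslant1$. If not, choose a finite-valued $\lambda$ with $0\leqslant\lambda\leqslant\lambda_0$ and $\int\lambda\,\mathrm d\mu=1$. On the set where $2^k<\lambda\leqslant2^{k+1}$ we have $d(p_k)>N$ and $\min(h,\lambda)\geqslant\frac\lambda2p_k$. Hence $\tau(\min(h,\lambda))\geqslant N/2>C$, contradicting \eqref{Eq:min}.

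In particular $\lambda_0$ is finite almost everywhere. Let $p$ equal $p_k$ where $\lambda_0=2^k$, and $1$ where $\lambda_0=0$. Since $p_k\uparrow1$ as $k\to-\infty$, we have $d(p)\leqslant N$, so $p$ is finitely generated. Finally $h(1-p)\leqslant\min(h,\lambda_0)$, so $\psi(1-p)\leqslant C$ by \eqref{Eq:min}.
\end{proof}

\subsection{From flat sequences to quantum graphs}
For $R\in M_k\otimes\M^{\op}$ and $\zeta\in\C^k$, we denote by $R_\zeta$ the slice of $R$ by the vector functional of $\zeta$, regarded as an element of $\M$.

\begin{lem}\label{Lem:dilation}
Suppose that $I\geqslant\varepsilon>0$, and let $y\in\fm_1$. There are $k\in\mathbb N$ and a projection $R\in M_{k+1}\otimes\M^{\op}$ such that:
\begin{enumerate}[{\normalfont(i)}]
\item for every unit vector $\zeta$ we have $R_\zeta\leqslant2y+y_\zeta$, where $y_\zeta\geqslant0$ and $\psi(y_\zeta)\leqslant4/\varepsilon$;
\item $\psi(R_\zeta)\geqslant\psi(y)/2$ for some unit vector $\zeta$.
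\end{enumerate}
\end{lem}
\begin{proof}
Let $p_F$ be the spectral projection of $s_F$ for $[\varepsilon/2,\infty)$. The operators $(1+s_F)^{-1}$ decrease strongly to $(1+I)^{-1}\leqslant(1+\varepsilon)^{-1}$, so continuous functional calculus shows that $p_F\to1$ strongly. Choose $F$ such that $p:=p_F$ satisfies $\|p\Lambda(y^{1/2})\|^2\geqslant\psi(y)/2$. Write $s_F=\sum_{j=1}^kb_jb_j^{\ast}$ with the $\Lambda(b_j)$ orthonormal, and put
\[
c_0:=py^{1/2},\qquad c_j:=(p-pyp)^{1/2}(s_F^{-1/2}p)\,b_j\qquad(1\leqslant j\leqslant k).
\]
Then $\sum_{j=0}^kc_jc_j^{\ast}=pyp+(p-pyp)=p$. Hence $v:=\sum_je_{j0}\otimes c_j^{\op}$ is a partial isometry, and $R:=vv^{\ast}$ is a projection. Its slices are
\[
R_\zeta=(\overline{\zeta_0}c_0+c)^{\ast}(\overline{\zeta_0}c_0+c),\qquad\text{where } c:=\sum_{j\geqslant1}\overline{\zeta_j}c_j.
\]
We have $c_0^{\ast}c_0\leqslant y$. For a unit vector $\zeta$ we also have $\psi(c^{\ast}c)\leqslant\|s_F^{-1/2}p\|^2\leqslant2/\varepsilon$, by orthonormality. This gives (i) with $y_\zeta:=2c^{\ast}c$. For (ii) take $\zeta=e_0$.
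\end{proof}

\begin{prop}\label{Prop:construct}
Let $f,g\in\M$ be projections. Suppose that $f\M f$ is not subhomogeneous, that $g\M g$ contains a flat sequence, and that the restriction of $\psi$ to $g\M g$ is semifinite with index at least $\varepsilon>0$. Then there is a quantum graph $P\leqslant f\otimes g^{\op}$ with $\deg_{\HH}P<\infty$ and $\deg P=\infty$.
\end{prop}
\begin{proof}
Let $(y_n)$ be the flat sequence, with $\psi_x(y_n)\leqslant C$ for $x\in\cC$. Lemma \ref{Lem:dilation}, applied in $g\M g$, gives projections $R^{(n)}\in M_{k_n+1}\otimes(g\M g)^{\op}$. Embed the algebras $M_{k_n+1}$ into $f\M f$ with orthogonal supports, and let $P:=\sum_nR^{(n)}$. Then
\[
\|A(x)\|=\sup_n\sup_{\|\zeta\|=1}\psi_x(R^{(n)}_\zeta).
\]
For $x\in\cC$ this is at most $2C+4/\varepsilon$, because $\psi_x\leqslant\psi$. Taking the supremum over all $x\in\fm_1$ and using (W3), we get $\deg P\geqslant\sup_n\psi(y_n)/2=\infty$.
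\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the condition fails for some $\varepsilon$. By Lemma \ref{Lem:trunc} there is a flat sequence in $z_\varepsilon\M$. The algebra $\M$ is not subhomogeneous, since otherwise $z_\varepsilon$ would be finitely generated. Proposition \ref{Prop:construct} with $f=1$ and $g=z_\varepsilon$ shows that $\HH$ does not detect bounded degree.

Now suppose that the condition holds, and let $K:=\deg_{\HH}P<\infty$. Choose $\varepsilon>0$ with $\varepsilon K<1$, and put $z:=z_\varepsilon$. For $t\in PE$, the element $t(1-z)\in PE$ is represented by some operator $T$. By Theorem \ref{A} and \eqref{Eq:index},
\[
\|T\|^2\leqslant K\|\widehat T\|^2\leqslant\varepsilon K\|T\|^2.
\]
Thus $(1\otimes(1-z))t=t(1-z)=0$. The ranges of the elements of $PE$ span a dense subspace of the range of $P$, so $P\leqslant1\otimes z^{\op}$ and $A(x)=A(xz)$ for all $x\in\fm_+$.

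Take an $N$-generated $p\leqslant z$ such that $p':=z-p$ has finite weight. Let $x\in\fm_1$ with $x\leqslant z$. By \eqref{Eq:pinch}, $pxp\in\fm_1$ and $x\leqslant2pxp+2p'$. The element $pxp$ is a sum of $N$ elements of $\cC$, and $\|A(p')\|\leqslant\psi(p')$. Hence
\[
\deg P\leqslant2NK+2\psi(p')<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(i)]
Here $I=1$ and $\rho_\alpha\geqslant1$, so the projections of finite weight are those supported in finitely many blocks. A projection $p$ is $N$-generated if and only if $\Tr(p_\alpha)\leqslant Nm_\alpha$ for all $\alpha$. The condition of Theorem \ref{B} thus reads $\kappa<\infty$.

In a block with $n_\alpha>m_\alpha$, the cyclic shifts of a diagonal projection of rank $m_\alpha$ average to $\frac{m_\alpha}{n_\alpha}1_\alpha$. Making these choices independently, we see that any finite sum of block units is dominated by $\kappa$ times an average of projections in $\cC$. Hence $\deg P\leqslant\kappa\deg_{\HH}P$.

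If $\psi$ is tracial, then $\rho_\alpha=n_\alpha1_\alpha$. The graph $1_\alpha\otimes1_\alpha^{\op}$ has $\deg=n_\alpha^2$ and $\deg_{\HH}=n_\alpha\min(n_\alpha,m_\alpha)$, so $\kappa$ cannot be improved.
\end{proof}

\section{Undirected quantum graphs}\label{Sec:undirected}

\subsection{The atomic part}
In this subsection, except in Lemma \ref{Lem:clifford}, we assume that $\M=\bigoplus_\alpha\B(\K_\alpha)$ with $\Tr(\rho_\alpha^{-1})=1$. We consider a graph $P=(W_{\beta\alpha})$ with $\deg_{\HH}P\leqslant K<\infty$, where $K>0$. The spaces $\K_\alpha$ are separable, but may be infinite dimensional. By $w\rho_\alpha w^{\ast}$ we mean the supremum of the operators $w\rho_\alpha g w^{\ast}$, where $g$ runs through the finite rank spectral projections of $\rho_\alpha$.

\begin{lem}\label{Lem:select}
Fix $\beta$, and let $\cB_\alpha\subset W_{\beta\alpha}$ be orthonormal sets with $|\cB_\alpha|\leqslant m_\alpha$. Then
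\[
\sum_\alpha\sum_{w\in\cB_\alpha}w\rho_\alpha w^{\ast}\leqslant K.
\]
Consequently:
\begin{enumerate}[{\normalfont(i)}]
\item $w^{\ast}w\leqslant K\rho_\alpha^{-1}$ for every unit vector $w\in W_{\beta\alpha}$;
\item if $N\in\mathbb N$ and $\dim W_{\beta\alpha}\leqslant Nm_\alpha$ for all $\alpha$, then $A(x)_\beta\leqslant NK$ for all $x\in\fm_1$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the sum is finite. Fix a unit vector $\zeta\in\K_\beta$ and finite rank spectral projections $g_\alpha$ of $\rho_\alpha$. Let $q_\alpha$ be the projection onto the span of the vectors $\rho_\alpha^{1/2}g_\alpha w^{\ast}\zeta$, where $w\in\cB_\alpha$. Then $q:=\sum_\alpha q_\alpha\in\cC$, and \eqref{Eq:kraus} gives
\[
K\geqslant\langle\zeta,A(q)_\beta\zeta\rangle\geqslant\sum_\alpha\sum_{w\in\cB_\alpha}\|\rho_\alpha^{1/2}g_\alpha w^{\ast}\zeta\|^2.
\]
Now let $g_\alpha\uparrow1$. The case of a single vector says that $\|w\rho_\alpha^{1/2}\|^2\leqslant K$, which is (i). For (ii), split an orthonormal basis of each $W_{\beta\alpha}$ into $N$ sets of size at most $m_\alpha$.
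\end{proof}

For undirected graphs these estimates apply to both $w$ and $w^{\ast}$, and this bounds the dimensions of the spaces $W_{\beta\alpha}$.

\begin{prop}\label{Prop:large}
Let $P$ be undirected.
\begin{enumerate}[{\normalfont(i)}]
\item If $m_\alpha>K^2$, then $\dim W_{\beta\alpha}\leqslant K^2$ for all $\beta$.
\item If $m_\alpha>K$ for all $\alpha$, then $\deg P\leqslant K$.
\end{enumerate}
\end{prop}
\begin{proof}
For a unit vector $w\in W_{\beta\alpha}$ put $\vartheta(w):=\Tr(\rho_\beta^{-1}w\rho_\alpha w^{\ast})$. In eigenbases of $\rho_\beta$ and $\rho_\alpha$ we have $\vartheta(w)=\sum_{i,j}|w_{ij}|^2r_{ij}$ and $\vartheta(w^{\ast})=\sum_{i,j}|w_{ij}|^2r_{ij}^{-1}$, where the $r_{ij}$ are ratios of eigenvalues. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:theta}
\vartheta(w)\vartheta(w^{\ast})\geqslant1.
\end{equation}
Let $\cB\subset W_{\beta\alpha}$ be orthonormal with $|\cB|\leqslant m_\alpha$. As $\rho_\beta^{-1}$ is a density matrix, Lemma \ref{Lem:select} gives $\sum_{w\in\cB}\vartheta(w)\leqslant K$. Since $w^{\ast}\in W_{\alpha\beta}$, it also gives $\vartheta(w^{\ast})\leqslant K$ for each $w\in\cB$. Thus $\vartheta(w)\geqslant1/K$ and $|\cB|\leqslant K^2$, which implies (i).

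If in addition $|\cB|\leqslant m_\beta$, then
\[
2|\cB|\leqslant\sum_{w\in\cB}\bigl(\vartheta(w)+\vartheta(w^{\ast})\bigr)\leqslant2K.
\]
Under the assumption of (ii) it follows that $\dim W_{\beta\alpha}\leqslant K<m_\alpha$ for all $\alpha,\beta$. Lemma \ref{Lem:select}(ii) now applies with $N=1$.
\end{proof}

Part (ii) proves Theorem \ref{D}(ii). Blocks of small multiplicity are handled by the next two lemmas.

\begin{lem}\label{Lem:dim}
Let $W\subset\HS(\K,\LL)$ be a subspace, let $\sigma$ be a density matrix on $\LL$, and let $p$ be a projection on $\K$ of rank at most $r$. If every unit vector $w\in W$ satisfies $ww^{\ast}\leqslant K\sigma$ and $\|wp\|_2^2\geqslant\frac34$, then $\dim W\leqslant4Kr^2$.
\end{lem}
\begin{proof}
The spectral projection $p'$ of $\sigma$ for $(\frac1{4Kr},\infty)$ has rank at most $4Kr$. For a unit vector $w\in W$ we have $\|(1-p')wp\|_2^2\leqslant r\|(1-p')w\|^2\leqslant\frac14$, so $p'wp\neq0$. Thus the map $w\mapsto p'wp$ is injective on $W$.
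\end{proof}

\begin{lem}\label{Lem:clifford}
Let $\M$ and $\psi$ be arbitrary, and let $g\in\B(\K_\alpha)$ be the projection onto the span of finitely many orthonormal eigenvectors of $\rho_\alpha^{-1}$, with eigenvalues $\mu_1\geqslant\dots\geqslant\mu_n$. Suppose that $\sum_j\mu_j\leqslant1$ and $\sum_{j>2^k}\mu_j\geqslant\delta>0$, where $k\geqslant1$. Then there is an undirected graph $P\leqslant g\otimes g^{\op}$ with $\deg P\geqslant2k$ and $\deg_{\HH}P\leqslant2m_\alpha/\delta$.
\end{lem}
\begin{proof}
Put $L:=2^k$, $l:=\lfloor n/L\rfloor$ and $\nu:=\operatorname{diag}(\mu_L,\mu_{2L},\dots,\mu_{lL})$. Identify the span of the first $lL$ eigenvectors with $\C^l\otimes\C^L$, grouping consecutive ones. On this space $\nu\otimes1\leqslant\rho_\alpha^{-1}$, and $c:=\Tr(\nu\otimes1)\geqslant\sum_{j\geqslant L}\mu_j\geqslant\delta$.

Let $\gamma_1,\dots,\gamma_{2k}\in M_L$ be anticommuting self-adjoint unitaries. The operators $w_i:=c^{-1/2}\nu^{1/2}\otimes\gamma_i$ are self-adjoint and orthonormal in $\HS(\K_\alpha)$. Let $P$ be the undirected graph given by their span $W$.

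Anticommutation gives $\|\sum_ia_i\gamma_i\|^2\leqslant2\sum_i|a_i|^2$. So $w^{\ast}w\leqslant\frac2\delta\rho_\alpha^{-1}$ for every unit vector $w\in W$. For $\eta\in g\K_\alpha$ with $\|\eta\|\leqslant1$ we get
\[
\|A(|\eta\rangle\langle\eta|)\|=\sup_{w\in W,\ \|w\|_2=1}\|w\rho_\alpha^{1/2}\eta\|^2\leqslant\frac2\delta.
\]
If $x\in\cC$, then $A(x)=A(gxg)$, and $gxg$ is a positive contraction of rank at most $m_\alpha$. Hence $\deg_{\HH}P\leqslant2m_\alpha/\delta$. On the other hand $\Tr(\rho_\alpha^{-1}g)\leqslant1$, so the computation leading to \eqref{Eq:theta} gives
\[
\|A(g)\|\geqslant\Tr(\rho_\alpha^{-1}A(g))=\sum_i\vartheta(w_i)\geqslant2k.\qedhere
\]
\end{proof}

\subsection{The diffuse part}
We return to general $\M$ and $\psi$. A directed counterexample can be made undirected if its first leg fits into a corner of finite weight.

\begin{lem}\label{Lem:sym}
Suppose that $\HH$ does not detect bounded degree. Let $f$ be a projection of finite weight such that $f\M f$ is not subhomogeneous and the index of $\psi$ on $(1-f)\M(1-f)$ is bounded away from zero. Then $\HH$ does not detect bounded degree of undirected graphs.
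\end{lem}
\begin{proof}
By Theorem \ref{B} and Lemma \ref{Lem:trunc} there is a flat sequence $(y_n)$. Put $g:=1-f$. By \eqref{Eq:pinch}, $gy_ng\leqslant2y_n+2f$ and $y_n\leqslant2gy_ng+2f$, so $(gy_ng)$ is flat as well. Proposition \ref{Prop:construct} gives a graph $P\leqslant f\otimes g^{\op}$ with $\deg_{\HH}P<\infty=\deg P$.

The projection $\Sigma(P)\leqslant g\otimes f^{\op}$ is orthogonal to $P$ and has degree at most $\psi(f)$. So $P+\Sigma(P)$ is an undirected graph with finite $\deg_{\HH}$ and infinite degree.
\end{proof}

\begin{lem}\label{Lem:room}
If $\M$ is diffuse and not subhomogeneous, there is a projection $f$ such that $\psi(f)\leqslant1$ and $f\M f$ is not subhomogeneous.
\end{lem}
\begin{proof}
We construct orthogonal projections $f_n$ such that $\psi(f_n)\leqslant2^{-n}$, the corner $f_n\M f_n$ contains $M_n$, and the corner of $g_n:=1-\sum_{j\leqslant n}f_j$ is not subhomogeneous. Then $f:=\sum_nf_n$ has the required properties.

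Start with $g_0=1$, and suppose that $g_{n-1}$ is given. The weight is semifinite on its corner, so $g_{n-1}$ is a strong limit of subprojections of finite weight. Being subhomogeneous of degree less than $2n$ is expressed by a polynomial identity (Amitsur--Levitzki), and such identities pass to bounded strong limits. Therefore the corner of one of these subprojections contains a system of matrix units $(u_{ij})_{i,j\leqslant2n}$.

As $u_{11}\M u_{11}$ is diffuse, it contains a non-zero projection $r$ such that $f_n:=\sum_{i\leqslant n}u_{i1}ru_{1i}$ has weight at most $2^{-n}$. Using the remaining $n$ indices we see that $f_n\precsim g_n$. Hence $g_{n-1}\M g_{n-1}$ is isomorphic to a corner of $M_2(g_n\M g_n)$, so $g_n\M g_n$ is not subhomogeneous.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{C}]
For (ii), take $f$ in the diffuse part as in Lemma \ref{Lem:room}. The algebra $(1-f)\M(1-f)$ is the direct sum of the atomic part of $\M$ and a diffuse algebra, so its index is at least $1$. Now apply Lemma \ref{Lem:sym}.

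For (i), suppose first that $\{\rho_\alpha^{-1}:m_\alpha\leqslant m\}$ is not tight for some $m$. Finite families are tight, so there are $\delta>0$ and distinct indices $\alpha_k$ with $m_{\alpha_k}\leqslant m$ such that the eigenvalues of $\rho_{\alpha_k}^{-1}$ beyond the $2^k$ largest sum to more than $\delta$. The sum of the graphs given by Lemma \ref{Lem:clifford} in these blocks is undirected. It has $\deg_{\HH}\leqslant2m/\delta$ and infinite degree.

Conversely, assume tightness, and let $P$ be undirected with $\deg_{\HH}P\leqslant K$, where $K\geqslant1$ is an integer. Let the diffuse part be subhomogeneous of degree at most $N$. If $x\in\fm_1$ lies in the diffuse part, then it is a sum of $N$ elements of $\cC$, so $\|A(x)\|\leqslant NK$. It remains to bound $A(x)$ for $x\in\fm_1$ in the atomic part. We treat its atomic and diffuse components separately.

\emph{The atomic component.} The part of $P$ with both legs in the atomic part is an undirected graph $(W_{\beta\alpha})$. By tightness there is $r$ such that, whenever $m_\alpha\leqslant K^2$, some projection $p_\alpha$ of rank at most $r$ satisfies $\Tr(\rho_\alpha^{-1}(1-p_\alpha))\leqslant\frac1{4K}$. For such $\alpha$ and a unit vector $w\in W_{\beta\alpha}$, apply Lemma \ref{Lem:select}(i) to $w$ and to $w^{\ast}$. This gives
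\[
\|w(1-p_\alpha)\|_2^2\leqslant\tfrac14,\qquad ww^{\ast}\leqslant K\rho_\beta^{-1}.
\]
By Lemma \ref{Lem:dim}, $\dim W_{\beta\alpha}\leqslant4Kr^2$. For all other $\alpha$ we have $\dim W_{\beta\alpha}<m_\alpha$, by Proposition \ref{Prop:large}(i). Lemma \ref{Lem:select}(ii) now gives $A(x)_\beta\leqslant4K^2r^2$ for all $\beta$.

\emph{The diffuse component.} The diffuse part is a direct sum of algebras $L^\infty(Y)\otimes M_j$, where $Y$ is a probability space and $j\leqslant N$. Fix one such summand. By normality, we may assume that $x$ is supported in finitely many blocks. The relevant part of $P$ is then given by finitely many measurable fields of subspaces $W_\alpha(s)\subset\HS(\K_\alpha,\C^j)$, $s\in Y$, and \eqref{Eq:kraus} holds fibrewise.

The proof of Lemma \ref{Lem:select} tests $A$ only on projections lying under finite rank spectral projections of the $\rho_\alpha$. By continuity a countable set of these suffices, so the lemma holds in almost every fibre. Apply Lemma \ref{Lem:dim} to $W_\alpha(s)^{\ast}$, with $p=1$ and $\sigma=\rho_\alpha^{-1}$. This gives $\dim W_\alpha(s)\leqslant4KN^2$, so the diffuse component of $A(x)$ has norm at most $4K^2N^2$.
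\end{proof}

\subsection{Examples}
For factors, both problems can be solved with no assumption on the weight.

\begin{cor}\label{Cor:factor}
Let $\M\subset\B(\HH)$ be a factor with an nfs weight $\psi$.
\begin{enumerate}[{\normalfont(i)}]
\item $\HH$ detects bounded degree if and only if $\M'$ is infinite or $\psi(1-p)<\infty$ for some finite projection $p$.
\item If $\M$ is of type $\mathrm{II}$ or $\mathrm{III}$, the same condition is necessary and sufficient for undirected graphs.
\item Let $\M=\B(\K)$ act with finite multiplicity $m$, and let $\psi=\Tr(\rho\,\cdot)$. Then $\HH$ detects bounded degree if and only if $\Tr(\rho)<\infty$. It does so for undirected graphs if and only if $\Tr(\rho)<\infty$ or $\Tr(\rho^{-1})<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Theorem \ref{B}, (G2) and (G3), and part (ii) from Theorem \ref{C}(ii). If $p\in\B(\K)$ has finite rank and $\psi(1-p)<\infty$, then $\psi$ is semifinite, hence finite, on $p\M p$. This gives the first claim of (iii). If $\Tr(\rho^{-1})<\infty$, we rescale $\psi$ and apply Theorem \ref{C}(i).

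Assume now that both traces are infinite. Suppose first that the spectral projection $f$ of $\rho$ for some interval $(0,c]$ has infinite rank. If $\psi(f)=\infty$, then the undirected graph $f\otimes f^{\op}$ has infinite degree and $\deg_{\HH}\leqslant cm$. If $\psi(f)<\infty$, then Lemma \ref{Lem:sym} applies, since the index of a weight on a factor is a non-zero constant.

Otherwise $\rho^{-1}$ is compact, with non-summable eigenvalues. Choose disjoint finite lists of eigenvectors such that the eigenvalues in the $k$-th list are at most $2^{-k-2}$ and have sum in $[\frac12,1]$. Lemma \ref{Lem:clifford} applies to the $k$-th list with $\delta=\frac14$. The sum of the resulting graphs has $\deg_{\HH}\leqslant8m$ and infinite degree.
\end{proof}

\begin{ex}
Let $\M$ be the algebra of bounded functions on a discrete quantum group, with its right Haar weight, and let all multiplicities be equal to $1$. This is the representation used for quantum Cayley graphs in \cite{Was}. It detects bounded degree if and only if the dimensions $n_\alpha$ are bounded.

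If the quantum group is unimodular, then $\rho_\alpha^{-1}=n_\alpha^{-1}1_\alpha$, and the same condition is necessary for undirected graphs. For the dual of $SU_q(2)$ with $0<q<1$, the eigenvalues of $\rho_\alpha^{-1}$ are proportional to $1,q^2,\dots,q^{2(n_\alpha-1)}$. Those beyond the $r$ largest sum to at most $q^{2r}$, so the family is tight. Thus on the dual of $SU_q(2)$ \emph{every} faithful representation detects bounded degree of undirected graphs, whereas on the dual of $SU(2)$ the multiplicities must tend to infinity.
\end{ex}

\begin{ex}
The threshold in Theorem \ref{D}(ii) is optimal up to a factor of $2$. Take $\M=\bigoplus_nM_n$ with the tracial weight and constant multiplicity $m$. For any $\delta<1$ and any $k$, Lemma \ref{Lem:clifford} applies in all sufficiently large blocks. So there are undirected graphs of infinite degree with $\deg_{\HH}\leqslant2m/\delta$.
\end{ex}

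\subsection{Concluding remarks}
Theorems \ref{A} and \ref{B} have no hypotheses on the algebra, the weight or the representation. For undirected graphs, Theorem \ref{C} and Corollary \ref{Cor:factor} cover the whole setting of \cite{Was}, all diffuse algebras and all factors. We have not obtained a classification for undirected graphs when $\M$ is not a factor and the numbers $\Tr(\rho_\alpha^{-1})$ are arbitrary. The proof of Proposition \ref{Prop:large} uses that the $\rho_\alpha^{-1}$ are density matrices, and we do not know whether a criterion that looks at one summand at a time exists in that generality.

\end{document}
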